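\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}
\usepackage{bm}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{Photon pairs as an exact measure of spin polarization in quantum dot qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum dot spin LED is normally read through the circular polarization of its light.
Pryor and Flatt\'e found that the conversion efficiency of this measurement depends on geometry. For in-plane spins it is about $0.05$ in a typical dot and zero in a round one.
We show that a two-photon measurement has a conversion efficiency of exactly one.
Two electrons are injected in turn into a dot holding two holes, and the trion photon is analyzed in coincidence with the exciton photon.
The coincidence rates give a quantity that never exceeds the injected polarization $p$.
Without spin relaxation it equals $p$, whatever the dot shape, band mixing and spin direction, for any emission direction in which the trion line is not completely linearly polarized.
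A closed formula also gives $p$ from two Stokes measurements, with no reference signal.
For the dots of Pryor and Flatt\'e, the rate of co-polarized pairs emitted along $[110]$ is proportional to $1-p^2$ for every size, elongation and exchange splitting.
The price is a signal quadratic in the in-plane polarization, whose sign is not obtained.
\end{abstract}

\maketitle

A spin confined to a quantum dot can serve as a qubit \cite{Loss}, and a spin light emitting diode (spin-LED) tests how well it can be initialized electrically.
The spin polarization is inferred by dividing the circular polarization of the light by a conversion efficiency $P_d$, where $d$ is the common direction of the spin and the emission.
Pryor and Flatt\'e \cite{PF} computed $P_d$ for InAs/GaAs dots.
They obtained about $0.98$ along the growth direction, but values between $0$ and $0.23$ along $[110]$, depending on shape.
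Their nominal value of $0.05$ turns the 1\% signal of Ref.~\cite{Chye} into a spin polarization of 20\%, with an uncertainty set by the poorly known geometry.
Many later experiments avoid the difficulty by turning the magnetization of the contact out of the plane \cite{Li,Giba}.
In-plane spins can also be tipped by an oblique field \cite{Motsnyi}, which requires a model of their precession.
Charging the dots with holes improves the circular signal \cite{Gundogdu}, and band mixing can be estimated from linear polarization \cite{Koudinov,Belhadj}.
Neither step helps with an in-plane spin in a round dot, on which the emitted photon carries no information at all.

In this letter we show that two consecutive photons measure the degree of spin polarization with unit conversion efficiency, without an applied field and without knowledge of the dot.
The cascade we use was proposed by Cerletti, Gywat and Loss \cite{CGL} for transferring entanglement to photons.
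They assumed pure heavy holes and a second electron of known spin, and noted that band mixing lowers their fidelity.
Here both electrons come from the contact under test, and band mixing drops out exactly.
Trion-exciton photon correlations have been used to observe spin memory in a magnetic field \cite{Suff}.
That two copies of a state reveal its purity is known from quantum information \cite{Ekert}, and self-calibration by two successive interactions is familiar in electron polarimetry \cite{Gay,Cacho}.
Our contribution is to show that an uncharacterized dot performs such a measurement exactly, and that its imperfections cannot lead to an overestimate.

We consider a diode operated in cycles.
Each cycle begins by resetting the dot to a closed shell of two holes.
One electron is injected, and the resulting trion $X^+$ emits a photon, leaving one hole.
A second electron is then injected, and the exciton $X$ may emit a second photon, which we call the herald.
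The two electrons are independent, each with spin density matrix
\begin{equation}
\rho(t)=\tfrac12(1+t\,\hat n\cdot\bm\sigma).
\end{equation}
The contact gives $t=p$, the reversed contact $t=-p$, and unpolarized injection $t=0$.
Neither $p$ nor the direction $\hat n$ is known, and we write $\mathbf p=p\hat n$.
For hole injection the roles of the two carriers are interchanged throughout.

Let $N(t)$ be the probability per cycle of a chosen detection event, with $N(0)>0$.
From three measured rates we form
\begin{equation}
u=\frac{N(p)-N(-p)}{2N(0)},\quad
v=\frac{N(p)+N(-p)}{2N(0)}-1,
\end{equation}
and define the apparent polarization
\begin{equation}
p_*=\max\{|\lambda| : \lambda^2+u\lambda+v=0\},
\label{pstar}
\end{equation}
where complex roots are included.
The conversion efficiency is $\eta=p_*/p$.
This extends the usual definition.
If the event is the detection of one photon of given helicity, then $N(t)\propto1+P_dt$, so that $v=0$ and $\eta=|P_d|$.

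\emph{For any dot, optics and relaxation, $p_*\le p$.}
We assume only that the cycle involves two independent electrons, and that switching the contact changes nothing but their spins.
The state $\rho(t)$ is a mixture of spins along $\pm\hat n$ with weights $(1\pm t)/2$.
Hence
\begin{equation}
4N(t)=A(1+t)^2+B(1-t^2)+C(1-t)^2,
\label{ABC}
\end{equation}
where $A$ and $C$ are the event probabilities for the spin sequences $++$ and $--$, and $B$ is the sum of those for $+-$ and $-+$.
They are nonnegative and not all zero.
For complex $t$ with $|t|<1$, the number $\zeta=(1+t)/(1-t)$ has positive real part.
So therefore does $4N(t)/(1-t^2)=A\zeta+B+C/\zeta$.
Thus $N$ has no zero in the open unit disk, and
\begin{equation}
N(t)=N(0)(1-\alpha t)(1-\beta t),\qquad |\alpha|,|\beta|\le1 .
\label{factor}
\end{equation}
This gives $u=-(\alpha+\beta)p$ and $v=\alpha\beta p^2$.
The roots in Eq.~(\ref{pstar}) are $\alpha p$ and $\beta p$, so
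\begin{equation}
\eta=\max(|\alpha|,|\beta|)\le 1 .
\label{eta}
\end{equation}

No better bound follows from $u$ and $v$.
For any positive trial polarization $r\ge p_*$, take $\alpha$ and $\beta$ to be the measured roots divided by $r$.
The data are then reproduced by $A$, $B$ and $C$ proportional to $(1-\alpha)(1-\beta)$, $2(1-\alpha\beta)$ and $(1+\alpha)(1+\beta)$, all of which are nonnegative.
(These are the Schur-Cohn conditions for a quadratic.)
Equation (\ref{factor}) also shows how to reach $\eta=1$.
It suffices to find an event with $N(1)=0$, that is, one forbidden for fully polarized electrons.

To find such events we need a description of the dot.
We work at zero magnetic field, in the dipole approximation, and in a reciprocal optical environment.
The trion and the hole are Kramers doublets, the exciton has four states, and all of them may contain arbitrary band mixing and Coulomb correlation.
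We call the cycle ideal if three conditions hold.
(i) Capture is spin independent and spin conserving.
It maps the first electron spin onto the trion doublet, and the product of the hole doublet and the second electron spin onto the exciton states, by fixed unitary maps that respect time reversal $T$ and any spatial symmetry of the dot.
As in Ref.~\cite{PF}, $p$ is therefore the polarization delivered to the lowest level of the dot.
(ii) Spins do not relax during the cycle.
(iii) The herald detector responds to one $T$-invariant exciton eigenstate $|\phi\rangle$.
Since $T^2=1$ for the exciton, every nondegenerate eigenstate can be chosen invariant, and (iii) describes a spectrally resolved fine structure line.
For the dots of Ref.~\cite{PF} we will see that a polarizer is enough.

In a basis $|\psi\rangle,T|\psi\rangle$ of a doublet, $T$ is complex conjugation followed by $-i\sigma_y$.
Let $M_j$ be the $2\times2$ dipole matrix from the trion to the hole for a real polarization vector $\hat e_j$.
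The dipole operator commutes with $T$, so $M_j=\sigma_yM_j^*\sigma_y$.
Such a matrix has the form $q_0+i\mathbf q\cdot\bm\sigma$ with real coefficients, and therefore
\begin{equation}
M_j=m_jU_j,\qquad m_j\ge0,\quad U_j\in SU(2).
\label{quat}
\end{equation}
It also follows that $M_j^\dagger M_k+M_k^\dagger M_j$ is a multiple of the identity.
The trion lifetime is thus spin independent, and the spin is unchanged while the dot waits to emit.

The same argument applies to the herald state $|\phi\rangle=\sum\Phi_{ab}|a\rangle_h|b\rangle_e$.
Invariance under $T$ reads $\Phi=\sigma_y\Phi^*\sigma_y$, so $\sqrt2\,\Phi$ is unitary.
This is the known fact that $T$-invariant states of two spins are maximally entangled \cite{HW}.
A hole with density matrix $\rho_h$ and the second electron form $|\phi\rangle$ with probability $\Tr(F\rho_h)$, where
\begin{equation}
F=\Phi\,\rho(t)^{\mathsf T}\Phi^\dagger=\tfrac14(1+\mathbf f\cdot\bm\sigma),\qquad |\mathbf f|=|t| .
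\label{F}
\end{equation}
The length of $\mathbf f$ is fixed because transposition and unitary conjugation preserve eigenvalues.
The herald is therefore a spin analyzer for the hole.
Its axis depends on the dot, but its analyzing power is exactly the injected polarization.

Let the trion have density matrix $\rho_1=(1+\mathbf s\cdot\bm\sigma)/2$ when it emits.
In the ideal cycle $\rho_1=\rho(t)$.
The polarization matrices of the trion light, without and with the herald, are
\begin{align}
J_{jk}&=\Tr(M_j\rho_1M_k^\dagger),\label{J}\\
K_{jk}&=\xi\,\Tr(FM_j\rho_1M_k^\dagger).\label{K}
\end{align}
Here $\xi>0$ is the probability that an exciton in $|\phi\rangle$ produces a count, and a common collection factor has been absorbed in the $M_j$.
An analyzer with complex polarization vector $\mathbf a$ gives the coincidence probability $N=\mathbf a^\dagger K\mathbf a$.

We first treat dots with $C_{2v}$ symmetry, which include every geometry of Ref.~\cite{PF}.
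Take $x$, $y$ and $z$ along $[110]$, $[1\bar10]$ and $[001]$, and label states by their parities under the mirrors $x\to-x$ and $y\to-y$.
The four exciton states have the four different pairs of parities \cite{Bayer}.
They are not mixed by exchange, nor by radiative damping in surroundings that share the symmetry.
Exactly one of them emits $x$-polarized light and exactly one emits $y$-polarized light.
A polarizer along $l=x$ or $y$ thus satisfies (iii) for any exchange splitting, including zero.

Suppose the trion photon is detected with polarization $j=x$ or $y$.
The closed shell and the empty dot are even under both mirrors, so the two injected spins must have the same parities as the two photons.
The mirrors act on the spins as $-\sigma_x\otimes\sigma_x$ and $-\sigma_y\otimes\sigma_y$.
For $j=l$ the parities are $(+,+)$, and the only such spin state is the singlet.
For $j\ne l$ they are $(-,-)$, and the only such state is the triplet with $S_z=0$.
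Each rate is proportional to the weight of that state in $\rho_1\otimes\rho(p)$.
Fixing the constant from Eq.~(\ref{K}) with unpolarized spins, we obtain
\begin{equation}
N_{jl}=\frac{\xi_l\,m_j^2}{4}\times
\begin{cases}
1-\mathbf s\cdot\mathbf p, & j=l,\\
1+\mathbf s\cdot\mathbf p-2s_zp_z, & j\neq l .
\end{cases}
\label{Njl}
\end{equation}

In the ideal cycle $\mathbf s=\mathbf p$, so for every spin direction
\begin{equation}
\frac{N_{yy}(p)}{N_{yy}(0)}=1-p^2 .
\label{main}
\end{equation}
Hence $u=0$, $v=-p^2$ and $\eta=1$.
Both photons come from the strong $y$ dipole, so Eq.~(\ref{main}) applies to emission along $[001]$ and also along $[110]$, the geometry of Ref.~\cite{Chye}.
Size, elongation, strain, composition and exchange have all dropped out (Table~\ref{tab}).
For the same reason the result holds for the summed true coincidences of an inhomogeneous set of dots with common axes.

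Along $[001]$ all four rates in Eq.~(\ref{Njl}) are available, and the unknown factors cancel in $R=N_{xy}N_{yx}/(N_{xx}N_{yy})$.
For any in-plane spin direction,
\begin{equation}
p^2=\frac{\sqrt R-1}{\sqrt R+1}.
\label{ratio}
\end{equation}
This requires neither reversal of the contact, nor an unpolarized reference, nor equal efficiencies for the two polarizations.

The size of the effect may be compared with the example of Ref.~\cite{PF}, in which $p=0.2$ gives 1\% circular polarization.
If the two polarizations are equally bright, a pair emitted along $[001]$ is cross-polarized with probability $(1+p^2)/2$, a contrast of 4\%.
The binomial error after $n$ coincidences is $\delta p=\sqrt{1-p^4}/(2p\sqrt n)$.
Reaching $\delta p=0.01$ takes about $6\times10^4$ coincidences.
Circular polarization takes $4\times10^6$ counts, even if $P_d=0.05$ were known exactly.
If each photon is detected with probability $\kappa$, there are $\kappa^2/2$ coincidences per cycle, so the pair measurement needs fewer cycles only for $\kappa$ above about 3\%.
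The removal of the shape-dependent calibration holds for any $\kappa$.

We now drop all spatial symmetry and let the emission direction $d$ be arbitrary, with $\hat e_1,\hat e_2\perp d$.
We require only that the trion light from unpolarized electrons is not completely polarized along $d$, which means that the $2\times2$ matrix $J$ is positive definite at $t=0$.
This excludes no direction if the dot has three independent dipole components.
For pure heavy holes it excludes only the directions exactly in the plane.

\emph{In an ideal cycle, for any such dot and direction and for any $\hat n$, some analyzer setting has $\eta=1$.}
To see this, set $t=1$.
Then $\rho_1=|\hat n\rangle\langle\hat n|$, and Eq.~(\ref{F}) gives $F=\frac12|\chi\rangle\langle\chi|$ for some hole state $|\chi\rangle$.
Equation (\ref{K}) becomes
\begin{equation}
K_{jk}=\tfrac12\,\xi\,c_jc_k^*,\qquad c_j=\langle\chi|M_j|\hat n\rangle .
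\end{equation}
The heralded light is completely polarized, and a unit vector $\mathbf a$ orthogonal to $\mathbf c$ gives $N(1)=0$.
At $t=0$, on the other hand, $K=\xi J/4$ is positive definite, so the same setting has $N(0)>0$.
By Eq.~(\ref{factor}), $\alpha$ or $\beta$ equals one, as claimed.

The setting need not be known in advance.
Combining this result with Eq.~(\ref{eta}) gives
\begin{equation}
p=\max_{\mathbf a}\,p_*(\mathbf a),
\label{max}
\end{equation}
which can be evaluated from the heralded Stokes parameters at $t=0,\pm p$.
Unknown birefringence or dichroism, described by a fixed invertible Jones matrix, only relabels the settings and leaves Eq.~(\ref{max}) unchanged.

If the optics preserve polarization, a single state of the contact is enough.
Choose $\hat e_1$ and $\hat e_2$ to diagonalize the real symmetric matrix $\Tr(M_jM_k^\dagger)$.
Then $U_1^\dagger U_2$ is a traceless element of $SU(2)$.
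A change of hole basis sets $U_1=1$, and a common rotation of both bases then gives
\begin{equation}
M_1=m_1,\qquad M_2=im_2\sigma_3 .
\end{equation}
The spin axis labeled 3 depends on the dot and on $d$, and need not be known.
Equation (\ref{J}) becomes
\begin{equation}
J_{11}=m_1^2,\quad J_{22}=m_2^2,\quad J_{21}=im_1m_2s_3 .
\label{Jexp}
\end{equation}
Thus $\hat e_1$ and $\hat e_2$ are the principal axes of the unheralded light.
Its linear polarization $L=(m_1^2-m_2^2)/(m_1^2+m_2^2)$ and its circular polarization $P=2\,\mathrm{Im}J_{21}/\Tr J$ give
\begin{equation}
s_3=P/\sqrt{1-L^2},
\label{s3}
\end{equation}
which is the usual relation for an elliptically polarized transition.

The remaining information is in the rescaled matrix $k_{ij}=K_{ij}/\sqrt{J_{ii}J_{jj}}$.
Inserting Eq.~(\ref{F}) in Eq.~(\ref{K}), using $\Tr(\sigma_a\sigma_b\sigma_c)=2i\epsilon_{abc}$, and omitting a common factor $\xi/4$, we find
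\begin{align}
k_{11}&=1+f_3s_3+(f_1s_1+f_2s_2),\nonumber\\
k_{22}&=1+f_3s_3-(f_1s_1+f_2s_2),\\
k_{21}&=(f_1s_2-f_2s_1)+i(s_3+f_3).\nonumber
\end{align}
The circular and linear polarizations of $k$ are
\begin{align}
P_h&=\frac{2\,\mathrm{Im}\,k_{21}}{\Tr\,k}=\frac{s_3+f_3}{1+s_3f_3},\\
L_h&=\frac{\sqrt{(k_{11}-k_{22})^2+4(\mathrm{Re}\,k_{21})^2}}{\Tr\,k}
=\frac{Q}{1+s_3f_3},
\end{align}
where $Q^2=(s_1^2+s_2^2)(f_1^2+f_2^2)$.
If $|s_3|=1$ we already know that $p=1$.
Otherwise these relations invert to
\begin{equation}
f_3=\frac{P_h-s_3}{1-P_hs_3},\qquad Q=L_h(1+s_3f_3).
\label{f3}
\end{equation}
Both $\mathbf s$ and $\mathbf f$ have length $p$, so $Q^2=(p^2-s_3^2)(p^2-f_3^2)$.
The only solution with $p^2\ge\max(s_3^2,f_3^2)$ is
\begin{equation}
p^2=\frac{s_3^2+f_3^2}{2}+\sqrt{\frac{(s_3^2-f_3^2)^2}{4}+Q^2}\; .
\label{closed}
\end{equation}
Equations (\ref{s3}), (\ref{f3}) and (\ref{closed}) give $p$ from the normalized Stokes parameters of one line, measured with and without the herald.
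No property of the dot enters.
For an in-plane spin in a $C_{2v}$ dot viewed along $[001]$, symmetry forbids circular polarization with or without the herald, and the result is simply $p^2=L_h$.

Equation (\ref{Jexp}) also shows why the second photon is needed.
In a $C_{2v}$ dot the parities allow $s_x$ to appear only in $J_{yz}$ and $s_y$ only in $J_{xz}$, and both elements are proportional to the weak dipole $m_z$.
In particular $|P_{[110]}|=2m_ym_z/(m_y^2+m_z^2)$, so the value $0.05$ corresponds to $m_z^2/m_y^2\approx6\times10^{-4}$.
Calibrating the edge emission by Eq.~(\ref{s3}) would require isolating a component that weak.
When $m_z=0$, no measurement of the trion photon alone, in any direction, depends on the in-plane spin.
The pair measurement does not rely on a weak component.
At $t=0$ any analyzer, including the optimal one in Eq.~(\ref{max}), passes at least a fraction $(1-|L|)/2$ of the trion light.
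This is 40\% along $[001]$ for a dot with $P_{[001]}=0.98$.

The quadratic response is unavoidable for light collected along a twofold axis.
A rotation by $\pi$ about $z$ reverses every in-plane spin, leaves the dot unchanged, and only changes the sign of the field emitted along $z$.
No counting statistic of that light, of any order, can be odd in the in-plane polarization.

Real cycles are not ideal.
By Eq.~(\ref{eta}), spin relaxation, a large collection angle, imperfect line selection and background counts all leave $p_*$ a lower bound on $p$.
The loss of efficiency can also be bounded.
Suppose that, at a setting for which ideal cycles have $N(1)=0$, a fraction $\epsilon$ of $N(0)$ comes from faulty cycles.
Their contribution again has the form (\ref{ABC}), so $N(1)\le4\epsilon N(0)$.
Then $|1-\alpha||1-\beta|\le4\epsilon$, and
\begin{equation}
1-2\sqrt\epsilon\le\eta\le1 .
\end{equation}
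Effects that change when the contact is switched, such as its magnetic dichroism, stray fields or an accumulated nuclear polarization, fall outside these bounds and must be controlled separately.
In InAs dots at zero field, hyperfine dephasing of the trion spin occurs on the scale of the radiative lifetime \cite{Braun}.
It shortens $\mathbf s$ in Eq.~(\ref{Njl}), just as it reduces circular polarization, and $p$ is then recovered from the earliest trion photons.

Part of the result carries over to steady current.
Let a $C_{2v}$ dot obey any Markovian master equation in which the only single step from one hole to an exciton is electron capture of type (i), at rate $\gamma$.
Detection of a trion photon leaves the hole in the state $M_j\rho_1M_j^\dagger$.
After a delay $\tau$, the weight of the herald state is $\gamma\tau\,\Tr(FM_j\rho_1M_j^\dagger)+O(\tau^2)$, since every other route takes at least two steps.
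The initial slopes of the trion-exciton cross-correlations therefore obey Eq.~(\ref{Njl}), whatever the hole and exciton relaxation rates.
For in-plane injection the right side of Eq.~(\ref{ratio}) then equals $\mathbf s\cdot\mathbf p$, where $\mathbf s$ is the steady-state trion polarization.

We have shown that the small, shape-dependent conversion efficiency of a quantum dot spin-LED can be removed by detecting photons in pairs.
A single photon leaves part of the spin information with the remaining hole, and the next injected electron reads that hole with an analyzing power equal to its own polarization.
In an ideal cycle the conversion efficiency is one, compared with about $0.05$ for circular polarization along $[110]$ in a typical dot and zero in a round one.
The polarization follows in closed form even for a dot with no symmetry, and with relaxation Eq.~(\ref{max}) becomes a rigorous lower bound.
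The electrical initialization of a quantum dot qubit can therefore be tested, for any spin direction, without knowing the shape of the dot.

\begin{table}
\begin{ruledtabular}
\begin{tabular}{llcc}
Spin & Dot & $P_d$ & $\eta$\\
\hline
$[110]$ & round & $0$ & $1$\\
$[110]$ & elongation 1.2 (nominal) & $\approx0.05$ & $1$\\
$[110]$ & all shapes of Ref.~\cite{PF} & $\lesssim0.23$ & $1$\\
$[100]$ & elongation 1.4 & $0$ & $1$\\
$[001]$ & elongation 1.4 & $\approx0.98$ & $1$\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab}
Conversion efficiencies without spin relaxation.
$P_d$ is for circular polarization with emission along the spin, quoted from Ref.~\cite{PF}; the signal is $P_d\,p$.
$\eta$ is for $y$-polarized pairs emitted along $[110]$ or $[001]$, from Eq.~(\ref{main}); the signal is $p^2$.}
\end{table}

\begin{thebibliography}{99}
\bibitem{Loss} D. Loss and D. P. DiVincenzo, Phys. Rev. A \textbf{57}, 120 (1998).
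\bibitem{PF} C. E. Pryor and M. E. Flatt\'e, Phys. Rev. Lett. \textbf{91}, 257901 (2003); arXiv:cond-mat/0305304.
\bibitem{Chye} Y. Chye \emph{et al.}, Phys. Rev. B \textbf{66}, 201301(R) (2002).
\bibitem{Li} C. H. Li \emph{et al.}, Appl. Phys. Lett. \textbf{86}, 132503 (2005); arXiv:cond-mat/0501759.
\bibitem{Giba} A. E. Giba \emph{et al.}, Phys. Rev. Applied \textbf{14}, 034017 (2020); arXiv:2008.06407.
\bibitem{Motsnyi} V. F. Motsnyi \emph{et al.}, Appl. Phys. Lett. \textbf{81}, 265 (2002); arXiv:cond-mat/0110240.
\bibitem{Gundogdu} K. G\"undo\u{g}du \emph{et al.}, Appl. Phys. Lett. \textbf{84}, 2793 (2004); arXiv:cond-mat/0311020.
\bibitem{Koudinov} A. V. Koudinov \emph{et al.}, Phys. Rev. B \textbf{70}, 241305(R) (2004).
\bibitem{Belhadj} T. Belhadj \emph{et al.}, Appl. Phys. Lett. \textbf{97}, 051111 (2010); arXiv:1006.0347.
\bibitem{CGL} V. Cerletti, O. Gywat, and D. Loss, Phys. Rev. B \textbf{72}, 115316 (2005); arXiv:cond-mat/0411235.
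\bibitem{Suff} J. Suffczy\'nski \emph{et al.}, Phys. Rev. B \textbf{77}, 245306 (2008); arXiv:0806.0077.
\bibitem{Ekert} A. K. Ekert \emph{et al.}, Phys. Rev. Lett. \textbf{88}, 217901 (2002).
\bibitem{Gay} T. J. Gay and F. B. Dunning, Rev. Sci. Instrum. \textbf{63}, 1635 (1992).
\bibitem{Cacho} C. Cacho, Y. Lassailly, H.-J. Drouhin, G. Lampel, and J. Peretti, Phys. Rev. Lett. \textbf{88}, 066601 (2002).
\bibitem{HW} S. Hill and W. K. Wootters, Phys. Rev. Lett. \textbf{78}, 5022 (1997).
\bibitem{Bayer} This is the decomposition $\Gamma_5\otimes\Gamma_5=\Gamma_1\oplus\Gamma_2\oplus\Gamma_3\oplus\Gamma_4$ for the only spinor representation of $C_{2v}$. For exciton fine structure see M. Bayer \emph{et al.}, Phys. Rev. B \textbf{65}, 195315 (2002).
\bibitem{Braun} P.-F. Braun \emph{et al.}, Phys. Rev. Lett. \textbf{94}, 116601 (2005).
\end{thebibliography}

\end{document}
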